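\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large \bf The Erd\H{o}s--Ulam Problem from the}\\
\medskip
{\Large \bf Bombieri--Lang Conjecture and One Integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{abstract}
\noindent Shaffaf and Tao showed that, under the Bombieri--Lang conjecture, no dense subset of the plane has all its distances rational. The main step is to prove that a certain singular surface is of general type. We deduce this from the convergence of $\int_{\C}|u|^2/|P(u)|$ for a quintic $P$ with distinct roots. No singular point is examined, nothing is blown up, and no canonical class is computed. We also give a short direct proof of the resulting description of infinite rational distance sets.
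\end{abstract}

\section{Introduction}

Call a subset of $\R^2=\C$ a \emph{rational set} if the distance between any two of its points is rational. Anning and Erd\H{o}s \cite{AE} showed in 1945 that an infinite set with integer distances is collinear, and Ulam then asked whether a rational set can be dense in the plane. A line and the unit circle both have dense rational subsets. Huff \cite{Huff} and Peeples \cite{Peeples} found rational sets with infinitely many points on a line and four points off it.

\medskip

Solymosi and de Zeeuw \cite{SZ} proved that an infinite rational set lying on an algebraic curve has all but at most four of its points on a line, or all but at most three on a circle. Shaffaf \cite{Sh} and Tao \cite{Tao} independently proved that every rational set does lie on a curve, provided that the following statement holds.

\medskip

\noindent{\bf Bombieri--Lang Conjecture (for surfaces).} If a geometrically irreducible projective surface $X$ over a number field $K$ is of general type, then $X(K)$ lies in a proper Zariski closed subset of $X$.

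\medskip

Further proofs of this implication are due to Kov\'acs \cite{Ko}, to Ascher, Braune and Turchet \cite{ABT}, and to Corvaja, Turchet and Zannier \cite{CTZ}. Pasten \cite{Pa} reached the same conclusion from a different hypothesis, the $abc$ conjecture over number fields. Proofs of the Bombieri--Lang conjecture were announced in December 2026, and Desai \cite{De} has applied one of them to rational sets in every dimension. We do not use these announcements, and we keep the conjecture as a hypothesis, as in \cite{Sh}.

\medskip

Following Shaffaf, we define the \emph{distance surface} of distinct points $a_j=\alpha_j+i\beta_j$, $1\le j\le m$, as the closure in $\PP^3$ of
\begin{equation}\label{dist}
z^2=\prod_{j=1}^m\big((x-\alpha_j)^2+(y-\beta_j)^2\big).
\end{equation}
Our purpose is to give simpler proofs of his three results. The first is stated in \cite{Sh} for an even number $m\ge6$ of points, not all collinear.

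\begin{thm}\label{gentype}
The distance surface of any $m\ge5$ distinct points is of general type.
\end{thm}

The main theorem follows from it in a few lines.

\begin{thm}\label{ulam}
Assume the Bombieri--Lang conjecture. Then every rational set lies in the zero set of a nonzero polynomial in $\R[x,y]$. In particular, no rational set is dense in the plane.
\end{thm}

\begin{cor}\label{structure}
Assume the Bombieri--Lang conjecture. Then an infinite rational set has all but at most $4$ of its points on a line, or all but at most $3$ of its points on a circle.
\end{cor}

The surface, the coordinates $x\pm iy$, the differential forms below and the passage from Theorem \ref{gentype} to Theorem \ref{ulam} all come from \cite{Sh}. Surfaces of the same shape occur earlier in \cite{CHM}, in connection with quadratic twists. Our contribution is the reason why the forms are holomorphic. A square-integrable $2$-form cannot have a pole on any smooth model, and on a distance surface the relevant integral is a product of two elementary integrals in one complex variable.

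\medskip

Section 2 contains three standard lemmas, with their proofs. Section 3 proves the results above and ends with a comparison with the earlier arguments.

\section{Preliminaries and Known Results}

If $p\neq q$ belong to a rational set $S$, the map $s\mapsto (s-p)/(q-p)$ carries $S$ to a rational set containing $0$ and $1$. Inversion also preserves rational sets (see \cite{SZ}). We need this only for the corollary.

\begin{lemma}\label{inv}
If $S$ is a rational set containing $0$, then so is
$S'=\{0\}\cup\{1/s: s\in S,\ s\ne0\}$.
\end{lemma}

\noindent{\bf Proof.} We have $|1/s|=1/|s|$ and $|1/s-1/t|=|s-t|/(|s|\,|t|)$. $\blacksquare$

\medskip

The next lemma is a form of an observation of Kemnitz \cite{Ke}.

\begin{lemma}\label{field}
If $S$ is a rational set containing $0$ and $1$, then some number field $K\subset\C$ contains $s$ and $\bar s$ for every $s\in S$.
\end{lemma}

\noindent{\bf Proof.} For $s,t\in S$, the number $s\bar t+\bar st=|s|^2+|t|^2-|s-t|^2$ is rational. In particular $s+\bar s$ and $s\bar s$ are rational. If $S\subset\R$, take $K=\Q$. Otherwise fix a nonreal $t\in S$ and take the quadratic field $K=\Q(t)$, which contains $\bar t$. Then
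\[
s\,(t-\bar t)=t\,(s+\bar s)-(s\bar t+\bar st)\in K,
\]
so $s\in K$, and hence $\bar s\in K$. $\blacksquare$

\medskip

By definition, an irreducible surface $X$ is of \emph{general type} if, on a smooth projective surface $Y$ birational to $X$ over $\C$, some pluricanonical map has two-dimensional image. It is therefore enough to find holomorphic $2$-forms $\omega\ne0$, $u\omega$, $v\omega$ on $Y$ whose ratios $u,v$ are algebraically independent.

A $2$-form $\eta=h\,dt_1\wedge dt_2$ determines a measure $|\eta|^2=|h|^2\,dA(t_1)\,dA(t_2)$, where $dA$ is area in $\C$. By the change of variables formula, this measure does not depend on the local holomorphic coordinates $t_1,t_2$. The following criterion is classical; see for instance \cite{Gr,La}.

\begin{lemma}\label{L2}
A rational $2$-form $\eta$ on a smooth complex surface $Y$ with $\int_Y|\eta|^2<\infty$ is holomorphic.
\end{lemma}

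\noindent{\bf Proof.} Otherwise $\eta$ has a pole along a curve. Near a general point of that curve, $\eta=t_1^{-n}h\,dt_1\wedge dt_2$ with $n\ge1$ and $h$ holomorphic and nowhere zero. But $\int_{|t|<\varepsilon}|t|^{-2n}\,dA(t)=\infty$. $\blacksquare$

\medskip

For the corollary alone, we also use Faltings' theorem.

\begin{thm}[\cite{Fa}]\label{faltings}
A geometrically irreducible curve of geometric genus at least $2$ over a number field $K$ has finitely many $K$-points.
\end{thm}

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{gentype}.} In the coordinates $u=x+iy$ and $v=x-iy$, equation (\ref{dist}) reads
\begin{equation}\label{split}
z^2=P(u)Q(v),\qquad P(u)=\prod_{j=1}^m(u-a_j),\quad Q(v)=\prod_{j=1}^m(v-\bar a_j).
\end{equation}
This surface is irreducible, since $P(u)Q(v)$ is not a square. Let $Y$ be any smooth projective model of it, and let $\omega=du\wedge dv/z$, a nonzero rational $2$-form on $Y$. Outside proper algebraic subsets, which have measure zero, $(u,v)$ makes $Y$ a two-sheeted covering of $\C^2$. Since $|z|^2=|P(u)|\,|Q(v)|$, Tonelli's theorem gives, for $k,l\in\{0,1\}$,
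\begin{equation}\label{key}
\int_Y|u^kv^l\omega|^2
=2\int_{\C}\frac{|u|^{2k}}{|P(u)|}\,dA(u)\int_{\C}\frac{|v|^{2l}}{|Q(v)|}\,dA(v).
\end{equation}
The first integrand on the right is $O(|u-a_j|^{-1})$ near $a_j$, because the roots are simple. It is $O(|u|^{-3})$ at infinity, because $m\ge5$. So the first integral converges, and likewise the second. By Lemma \ref{L2}, the forms $\omega$, $u\omega$, $v\omega$ are holomorphic on $Y$. As $u$ and $v$ are algebraically independent, the surface is of general type. $\blacksquare$

\begin{rem}\rm
The bound $m\ge5$ is sharp. For $m\le4$ the curves $z_1^2=P(u)$ and $z_2^2=Q(v)$ have genus at most one. Their product dominates (\ref{split}) through $z=z_1z_2$, so the surface is not of general type.
\end{rem}

\noindent{\bf Proof of Theorem \ref{ulam}.} We may assume that the rational set $S$ is infinite and contains $0$ and $1$. Take $K$ as in Lemma \ref{field}, and take any five distinct points $a_1,\dots,a_5\in S$. The surface (\ref{split}) is defined over $K$, and each $s\in S$ gives a $K$-point on it:
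\begin{equation}\label{lift}
(u,v,z)=\Big(s,\ \bar s,\ \prod_j|s-a_j|\Big).
\end{equation}
By Theorem \ref{gentype} and the conjecture, these points lie in an algebraic set of dimension at most one. So do their projections to the $(u,v)$-plane. Hence some nonzero $f\in\C[u,v]$ satisfies $f(s,\bar s)=0$ for all $s\in S$. The real and imaginary parts of $f(x+iy,x-iy)$ are real polynomials vanishing on $S$, and at least one is nonzero. By continuity, a nonzero polynomial cannot vanish on a dense set. $\blacksquare$

\medskip

The corollary now follows from \cite{SZ}, but the coordinates $u,v$ allow a short direct proof. The use of double covers, Faltings' theorem and inversion is taken from \cite{SZ}, and the successive choice of branch points is adapted from \cite{ABT}.

\medskip

\noindent{\bf Proof of Corollary \ref{structure}.} Write $g_a=(u-a)(v-\bar a)$. We first prove the following claim.

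\begin{quote}
$(*)$ Let $S$ be a rational set containing $0$ and $1$, and let $C\subset\C^2$ be an irreducible curve containing $(s,\bar s)$ for infinitely many $s\in S$. If $a_1,\dots,a_m\in S$, then $g=g_{a_1}\cdots g_{a_m}$ has at most four simple zeros on the smooth locus of $C$.
\end{quote}

The curve $C$ has infinitely many points over the field $K$ of Lemma \ref{field}, so it is defined over $K$. Suppose that $g$ has five simple zeros. Then $z^2=g$ is a geometrically irreducible double cover of $C$ with at least five branch points. By the Riemann--Hurwitz formula, its geometric genus $\gamma$ satisfies $2\gamma-2\ge-4+5$, so $\gamma\ge2$. But (\ref{lift}) gives infinitely many $K$-points on it. This contradicts Theorem \ref{faltings} and proves $(*)$.

\medskip

Now let $S$ be an infinite rational set containing $0$ and $1$. By the proof of Theorem \ref{ulam}, some irreducible $f\in\C[u,v]$ vanishes at $(s,\bar s)$ for infinitely many $s\in S$. Let $C$ be the curve $f=0$. It is not a line $u=\mathrm{const}$ or $v=\mathrm{const}$, so each $g_a$ has finitely many zeros on $C$.

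Suppose that $d=\deg_vf\ge2$. Since $f$ is irreducible, $f(a,v)$ has $d$ distinct roots for all but finitely many $a\in S$. For such an $a$, choose a root $b\ne\bar a$. Then $\partial f/\partial v\neq0$ at $(a,b)$, so $C$ is smooth there with local coordinate $u$, and $g_a$ has a simple zero there. A given point of $C$ is a zero of $g_a$ for at most two values of $a$. We can therefore choose five such $a$ in succession so that the $g_a$ have pairwise disjoint zero sets on $C$. Their product contradicts $(*)$.

Thus $\deg_vf\le1$, and in the same way $\deg_uf\le1$. The real and imaginary parts of $f(x+iy,x-iy)$ are then linear combinations of $x^2+y^2$, $x$, $y$ and $1$. So infinitely many points of $S$ lie on a line or on a circle.

In the case of a line, move two of these points to $0$ and $1$, so that the line is $\R$, and let $C$ be $u=v$. If $S$ had five nonreal points, three of them would give pairwise disjoint pairs $\{a_j,\bar a_j\}$. Then $g=\prod_{j=1}^3(u-a_j)(u-\bar a_j)$ would have six simple zeros on $C$, contrary to $(*)$. So at most four points of $S$ are off the line.

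In the case of a circle, translate one of these points to $0$ and form the rational set $S'$ of Lemma \ref{inv}. The circle becomes a line that misses $0$ and contains infinitely many points of $S'$. By the previous case, at most four points of $S'$ are off this line, and $0$ is one of them. So at most three points of $S$ are off the circle. $\blacksquare$

\medskip

We close by describing what the identity (\ref{key}) replaces. The proof in \cite{Sh} locates the singular points, presents the surface as a double cover of $\PP^1\times\PP^1$, computes the canonical class by the ramification formula, and follows the forms through the blow-up of the nodes. The proof in \cite{ABT} classifies the singularities of an intersection of quadrics, two of which are not canonical, and controls their effect by discrepancies and asymptotic Riemann--Roch. The proof in \cite{De} constructs a model with only nodes, and then again uses the ramification formula and blows up. An integral ignores sets of measure zero, so (\ref{key}) handles the branch curves, the singular points and the locus at infinity at once. The smooth model $Y$ enters only through the definition of general type and is never constructed.

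The same computation applies to Tao's surface $r_j^2=g_{a_j}$, $1\le j\le4$, which is the one studied in \cite{Tao,Ko,ABT,CTZ}. It is an irreducible cover of the $(u,v)$-plane of degree $16$, since no nonempty product of distinct $g_{a_j}$ is a square. Put $\omega=du\wedge dv/(r_1r_2r_3r_4)$. For each of the forms $\eta=\omega,\ r_1\omega,\ r_2\omega$ we get
\[
\int|\eta|^2=16\Big(\int_{\C}\frac{dA(u)}{|R(u)|}\Big)^2<\infty,
\]
where $R$ is a product of three or four of the distinct factors $u-a_j$. The functions $r_1,r_2$ are algebraically independent, because the Jacobian of $g_{a_1},g_{a_2}$ is not identically zero. So this surface is also of general type.

\end{document}
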